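\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\lap{\triangle}
\def\tnu{\tilde\nu}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Gauss-Bonnet for general metrics]{The Gauss-Bonnet theorem for general metrics on the noncommutative two torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the value at the origin, $\zeta(0)$, of the zeta function of the Laplacian on the noncommutative two torus, for an arbitrary metric and an arbitrary volume element. For a Riemannian metric we prove that $\zeta(0)+1\le 0$, and that the Gauss-Bonnet identity $\zeta(0)+1=0$ holds for exactly one volume element, up to a scalar. For the Laplace-Beltrami operator of Ha and Ponge the identity holds if and only if the coefficients of the metric commute with each other. We also compute $\zeta(0)$ for all elliptic Dirac operators, and show that the Gauss-Bonnet conjecture of D\k{a}browski and Sitarz is true for oriented frames and false in general.
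\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The main result of this paper is an exact formula for the value $\zeta(0)$ of the zeta function of the Laplacian of an arbitrary metric on the noncommutative two torus $\T^2_\theta$. It decides when the Gauss-Bonnet identity $\zeta(0)=-1$ holds. Connes and Tretkoff \cite{CT} proved this identity for the square flat metric rescaled by a Weyl factor. Fathizadeh and Khalkhali \cite{FK} treated all translation invariant conformal structures, Connes and Moscovici \cite{CM} gave a variational proof, and Lesch and Moscovici \cite{LM} passed to Heisenberg modules. Metrics which are not conformally flat have since been studied in two settings:
\begin{itemize}
\item Laplace-Beltrami operators;
\item Dirac operators attached to a frame.
\end{itemize}
In the first setting, following Rosenberg \cite{Ro}, Ha and Ponge \cite{HP} call Riemannian metric a positive invertible matrix $g$ over $C^\infty(\T^2_\theta)$ such that $g$ and $g^{-1}$ have self-adjoint entries. They attach a Laplacian $\lap_{g,\nu}$ to $g$ and to a density $\nu$, and define the Laplace-Beltrami operator $\lap_g$ by taking $\nu=\exp(\frac12\Tr\log g)$. The widest class for which we know a proof of the identity is that of the functional metrics of Ghorbanpour and Khalkhali \cite{GK}, whose entries are functions of a single self-adjoint element. In the second setting, D\k{a}browski and Sitarz \cite{DS1} proved the identity to second order for perturbations of the flat frame and conjectured that it holds exactly. They confirmed this for a frame rescaled in one direction \cite{DS2}.

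For Riemannian metrics the answer involves the spectral density
\[
\tnu(g)=\frac1{2\pi}\int_{S^1}\Big(\sum g^{ij}\xi_i\xi_j\Big)^{-1}d\xi ,
\]
which Ponge \cite{Po} introduced in connection with Connes' integration formula.

\begin{thm}\label{thmintro}
Let $g$ be any Riemannian metric on $\T^2_\theta$.

1) For every density $\nu$ the zeta function of $\lap_{g,\nu}$ satisfies $\zeta(0)\le-1$. Equality holds if and only if $\nu$ is a scalar multiple of $\tnu(g)$.

2) For the Laplace-Beltrami operator $\lap_g$, equality holds if and only if the entries of $g$ commute with each other.
\end{thm}

Thus the Gauss-Bonnet theorem is true for every Riemannian metric, and it singles out the volume element. With the volume element of \cite{HP} it already fails for $g=\mathrm{diag}(3+U+U^*,\,3+V+V^*)$. Our formula applies to every positive invertible matrix, with no reality condition. Each such matrix has two canonical densities for which the identity holds, and these coincide in the Riemannian case. For Dirac operators we prove the conjecture of \cite{DS1} for oriented frames, which include all frames joined to the flat one through elliptic operators, and we give a counterexample which is not oriented.

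Lee and Ponge announce in the introduction of \cite{LP} a forthcoming paper with variation formulas and an extension of the Gauss-Bonnet theorem to arbitrary Riemannian metrics in any dimension. No statement is given there, and we have not seen that paper. By Theorem \ref{thmintro}, such an extension cannot be the plain identity $\zeta(0)=-1$ for $\lap_g$.

The proof makes no use of the rearrangement lemma. It has two ingredients:
\begin{itemize}
\item the variation of $\zeta(0)$ is a noncommutative residue, and for a Cauchy-Riemann operator this residue vanishes by Cauchy's theorem;
\item the principal symbol of any Laplacian factors into two Cauchy-Riemann symbols.
\end{itemize}
On manifolds, the variation formula belongs to Scott's theory of the residue determinant \cite{Sc}. The factorization is a case of the operator Fej\'er-Riesz theorem \cite{Rb}, and its description by extremal solutions is familiar from the algebraic Riccati equation \cite{Wi}. Part 2) of the theorem also uses an entropy inequality of Hiai and Petz \cite{HiP}. We prove these three facts in the form needed.

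\section{Preliminaries}\label{prel}

For any metric on the ordinary two torus, the Laplace-Beltrami operator $P$ satisfies
\[
\zeta_P(0)+\dim\ker P=0,
\]
where $\zeta_P(s)$ is the continuation of the sum of $\lambda^{-s}$ over the non-zero eigenvalues. This is the equality that we call the Gauss-Bonnet identity.

\subsection{The noncommutative two torus}\hfill\medskip

Let $\theta$ be any real number. The $C^*$-algebra $A_\theta$ is the universal one generated by two unitaries with $VU=e^{2\pi i\theta}UV$. Put $u_n=U^{n_1}V^{n_2}$ for $n\in\Z^2$. The series $x=\sum x(n)u_n$ with rapidly decreasing coefficients form the Fr\'echet algebra $\cA=C^\infty(\T^2_\theta)$. Both $\cA$ and $M_2(\cA)$ are stable under holomorphic functional calculus. The trace $\tau(x)=x(0)$ is faithful, and $\cH_0$ is the completion of $\cA$ for $\|x\|_2^2=\tau(x^*x)$.

The derivations $\delta_j(u_n)=n_ju_n$ are symmetric in $\cH_0$ and satisfy $\tau\circ\delta_j=0$. We write $\partial_jx$ for the element $i\delta_j(x)$, which is self-adjoint when $x$ is. Only scalars are killed by both $\partial_1$ and $\partial_2$. Elements of $\cA$ act by left multiplication, and a differential operator is a polynomial in the $\delta_j$ with coefficients in $\cA$. Symmetric elliptic operators are essentially self-adjoint \cite{HLP}, and we identify them with their closures.

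\subsection{Metrics, densities and Laplacians}\hfill\medskip

We follow \cite{HP}. A \emph{Hermitian metric} is a positive invertible $h\in M_2(\cA)$. It is \emph{Riemannian} if $h$ and $h^{-1}$ have self-adjoint entries, and a Riemannian metric is \emph{self-compatible} if its entries commute with each other. A \emph{density} is a positive invertible $\nu\in\cA$. For $a=(a^{ij})\in M_2(\cA)$ put $L_a=\sum\delta_i\,a^{ij}\,\delta_j$. The Laplacian of $(h,\nu)$ is
\begin{equation}\label{lap}
\lap_{h,\nu}=\nu^{-1}L_a,\qquad a=\nu^{1/2}h^{-1}\nu^{1/2}.
\end{equation}
It is self-adjoint for the inner product $\tau(y^*\nu x)$, and unitarily equivalent to $\nu^{-1/2}L_a\nu^{-1/2}$ in $\cH_0$. Its kernel consists of the scalars. We denote its zeta function by $\zeta_{h,\nu}$. The Laplace-Beltrami operator of a Riemannian metric $g$ is
\[
\lap_g=\lap_{g,\nu(g)},\qquad \nu(g)=\exp\big(\tfrac12\Tr\log g\big),
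\]
where $\Tr:M_2(\cA)\to\cA$ is the sum of the diagonal entries. The operator $k(\delta_1^2+\delta_2^2)k$ of \cite{CT} corresponds to $g=k^{-2}1_2$.

\subsection{Factorization of the symbol}\hfill\medskip

Let $a\in M_2(\cA)$ be positive and invertible. We write $a(\xi)=\sum a^{ij}\xi_i\xi_j$, and we abbreviate $f(z,1)$ to $f(z)$ for any function $f$ of $\xi$. If $f$ is even and homogeneous of degree $-2$, then
\begin{equation}\label{circle}
\int_{S^1}f(\xi)\,d\xi=2\int_\R f(z)\,dz .
\end{equation}
Put
\[
c=a^{11},\qquad w=\frac1\pi\int_\R a(z)^{-1}dz,\qquad \sigma=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
\]
The elements $c$ and $w$ are positive and invertible.

\begin{lem}\label{fact}
1) There are $\mu_\pm\in\cA$, with spectrum in the half-plane $\pm\im z>0$, and self-adjoint $\rho_\pm\in\cA$, such that
\begin{equation}\label{rankone}
a\pm\rho_\pm\sigma=\begin{pmatrix}c&-c\mu_\pm\\-\mu_\pm^*c&\mu_\pm^*c\mu_\pm\end{pmatrix}.
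\end{equation}

2) The element $\rho_\pm$ is the largest self-adjoint $b$ such that $a\pm b\sigma\ge0$. In particular $\rho_\pm$ and $\mu_\pm$ are unique, $\rho_\pm$ is positive and invertible, and $\rho_\pm(m^*am)=m^*\rho_\pm(a)m$ for every invertible $m\in\cA$.

3) One has
\begin{gather}
\mu_\pm w=w\mu_\mp^*,\qquad \mu_+w-w\mu_+^*=2ic^{-1},\qquad \rho_++\rho_-=2w^{-1},\label{rel}\\
a(z)^{-1}=\frac{w}{2i}\Big((z-\mu_-^*)^{-1}-(z-\mu_+^*)^{-1}\Big).\label{partial}
\end{gather}
\end{lem}

\begin{proof}
1) and 3). The set of $z\in\C$ where $a(z)$ is not invertible is compact and does not meet $\R$. Let $K_+$ and $K_-$ be its upper and lower parts. Cauchy's formula gives a unique decomposition $a(z)^{-1}=R_+(z)+R_-(z)$, with $R_\pm$ holomorphic off $K_\pm$ and zero at infinity. By uniqueness $R_-(z)=R_+(\bar z)^*$. Since $a(z)^{-1}=O(z^{-2})$, we have
\[
R_\pm(z)=\pm W/z+O(z^{-2}),\qquad W=\frac1{2\pi i}\int_\R a(z)^{-1}dz=\frac w{2i}.
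\]
The functions $R_-a=1-R_+a$ and $aR_+=1-aR_-$ are entire and $O(z)$, hence affine. Define $\mu\in\cA$ by $R_-(z)a(z)=-Wc(z-\mu)$. The function $R_-aR_+$ equals $(R_-a)R_+$ off $K_+$ and $R_-(aR_+)$ off $K_-$. It is therefore entire, and equal to its limit $-WcW$. This gives $(z-\mu)R_+(z)=W$ off $K_+$. The reverse relation $R_+(z)W^{-1}(z-\mu)=1$ holds for large $z$, and then on the closed lower half-plane by analytic continuation. So $\Sp\mu$ lies in the open upper half-plane, and
\[
R_+=(z-\mu)^{-1}W,\qquad R_-=-W(z-\mu^*)^{-1},\qquad a(z)=(z-\mu^*)c(z-\mu).
\]
The coefficient of $z^{-2}$ in $R_++R_-$ gives $\mu w-w\mu^*=2ic^{-1}$.

Put $\mu_+=\mu$ and $\mu_-=w\mu^*w^{-1}=\mu-2ic^{-1}w^{-1}$. Then $c\mu_-+\mu_-^*c=c\mu+\mu^*c$ and
\[
\mu_-^*c\mu_-=\mu^*c\mu+2iw^{-1}(\mu w-w\mu^*)w^{-1}+4w^{-1}c^{-1}w^{-1}=\mu^*c\mu .
\]
Hence $a(z)=(z-\mu_\pm^*)c(z-\mu_\pm)$ for both signs. Comparing coefficients, we see that $\rho_\pm=\mp i(a^{12}+c\mu_\pm)$ is self-adjoint and satisfies \eqref{rankone}. Formulas \eqref{rel} and \eqref{partial} follow at once.

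2) The right side of \eqref{rankone} is positive and kills the column $(\mu_\pm,1)^t$. Suppose $a\pm b\sigma\ge0$ and put $y=\rho_\pm-b$. Evaluating on that column gives $\pm i(\mu_\pm^*y-y\mu_\pm)\ge0$. Hence $t\mapsto(e^{\pm it\mu_\pm})^*y\,e^{\pm it\mu_\pm}$ is non-increasing. It tends to $0$ as $t\to+\infty$, so $y\ge0$. The other assertions follow, since $a\pm\varepsilon\sigma\ge0$ for small $\varepsilon>0$.
\end{proof}

\subsection{The densities of a metric}\hfill\medskip

Applying Lemma \ref{fact} to $h^{-1}$, we attach three densities to a Hermitian metric $h$:
\[
\nu_\pm(h)=\rho_\pm(h^{-1})^{-1},\qquad \tnu(h)=w(h^{-1}).
\]
The last one is the spectral density of \cite{Po}. By \eqref{rel} it is the harmonic mean of the first two. For the matrix $a$ in \eqref{lap} we have
\begin{equation}\label{cov}
\rho_\pm=\nu^{1/2}\nu_\pm(h)^{-1}\nu^{1/2},\qquad w=\nu^{-1/2}\,\tnu(h)\,\nu^{-1/2}.
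\end{equation}

\begin{lem}\label{riem}
Every Riemannian metric can be written $g=k\hat gk$, where $k$ is a density and $\hat g$ is a self-compatible metric of determinant $1$. One has $\nu_+(g)=\nu_-(g)=\tnu(g)=k^2$.
\end{lem}

\begin{proof}
Let $c$ be the first diagonal entry of $g^{-1}$ and write
\[
c^{-1/2}g^{-1}c^{-1/2}=\begin{pmatrix}1&s\\s&s^2+e\end{pmatrix},
\]
with $s$ self-adjoint and $e$ positive and invertible. The inverse matrix $c^{1/2}gc^{1/2}$ has self-adjoint entries, one of which is $-se^{-1}$. So $s$ commutes with $e$. It follows that $g^{-1}=m^*a'm$, where $m=e^{1/4}c^{1/2}$ and $a'$ has commuting self-adjoint entries and determinant $1$. Write $m=uk^{-1}$ with $u$ unitary and $k$ positive. Then $g=k\hat gk$, where $\hat g^{-1}=\hat a:=u^*a'u$.

The matrix $\hat a$ satisfies \eqref{rankone} with $\rho_\pm=1$ and $\mu_\pm=(\hat a^{11})^{-1}(-\hat a^{12}\pm i)$. By Lemma \ref{fact} we get $\rho_\pm(g^{-1})=k^{-2}$ and $w(g^{-1})=k^2$.
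\end{proof}

For example, if $g=\mathrm{diag}(x,y)$, then $\tnu(g)$ is the operator geometric mean $x^{1/2}(x^{-1/2}yx^{-1/2})^{1/2}x^{1/2}$, while $\nu(g)=\exp\frac12(\log x+\log y)$.

\subsection{Dirac operators}\hfill\medskip

An operator $T=e_1\delta_1+e_2\delta_2+e_0$ with $e_j\in\cA$ is elliptic exactly when $e_1$ is invertible and $\mu=-e_1^{-1}e_2$ has no real spectrum. Let $p\in\cA$ be the spectral idempotent of $\mu$ for the upper half-plane, and let $q=1-p$. We call $T$ \emph{oriented} if $p=0$ or $p=1$. This property is preserved along continuous paths of elliptic operators. Since $p$ commutes with $\mu$, the operators
\[
b_+=p\,e_1^{-1}T\,q,\qquad b_-=q\,e_1^{-1}T\,p
\]
have order zero, so they are elements of $\cA$. The Dirac operator of $T$ is
\[
\cD=\begin{pmatrix}0&T\\T^*&0\end{pmatrix}.
\]
The operators of \cite{DS1} are $\sum_{j,l}\sigma^j\big(e_j^l\delta_l+\frac12\delta_l(e_j^l)\big)$, where $\sigma^1,\sigma^2$ are the Pauli matrices and the frame $(e_j^l)$ is an invertible matrix of self-adjoint elements. Their coefficients act on the right, and conjugation by $x\mapsto x^*$ brings them to the above form.

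\section{Statement of the theorems}\label{state}

The first theorem contains Theorem \ref{thmintro}.

\begin{thm}\label{thmriem}
Let $g$ be a Riemannian metric and $\nu$ a density. Put $a=\nu^{1/2}g^{-1}\nu^{1/2}$ and $\rho=\nu^{1/2}\tnu(g)^{-1}\nu^{1/2}$.

1) One has
\begin{equation}\label{defect}
\zeta_{g,\nu}(0)+1=-\frac14\int_{S^1}\tau\Big(\big(a(\xi)^{-1}(\xi_1\partial_2\rho-\xi_2\partial_1\rho)\big)^2\Big)d\xi\ \le\ 0,
\end{equation}
with equality if and only if $\nu$ is a scalar multiple of $\tnu(g)$.

2) The operator $\lap_g$ satisfies $\zeta(0)=-1$ if and only if $g$ is self-compatible.

3) If $\theta\notin\Z$, then $\zeta_{\lap_g}(0)$ takes every value in $(-\infty,-1]$ as $g$ varies.
\end{thm}

\begin{thm}\label{thmherm}
Let $h$ be any Hermitian metric.

1) One has $\zeta_{h,\nu}(0)=-1$ for $\nu=\nu_+(h)$ and for $\nu=\nu_-(h)$.

2) One has $\zeta_{h,\nu}(0)\ge-1$ for $\nu=\tnu(h)$. When the entries of $h$ are self-adjoint, equality holds if and only if $h$ is Riemannian.
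\end{thm}

\begin{thm}\label{thmdirac}
For every elliptic first order operator $T$,
\begin{equation}\label{dirac}
\zeta_{\cD^2}(0)+\dim\ker\cD=4\re\int_\R\tau\big(b_+(z-\mu)^{-1}b_-(z-\mu)^{-1}\big)dz .
\end{equation}
In particular the Gauss-Bonnet identity holds whenever $T$ is oriented. If $\theta\notin\Z$, it fails for the frame $\mathrm{diag}(1,2p-1)$, where $p\in\cA$ is any projection other than $0$ and $1$.
\end{thm}

Theorem \ref{thmdirac} is proved in \S\ref{vanish}. The other two follow from one formula, which we state next.

\subsection{Main technical Lemma}\hfill\medskip

Fix a positive invertible $a\in M_2(\cA)$. For self-adjoint $b,b'\in\cA$ put
\begin{gather}
v_b(\xi)=\xi_1\partial_2b-\xi_2\partial_1b,\notag\\
X_\pm(b)=(z-\mu_\pm^*)^{-1}(\partial_1b-\mu_\pm^*\partial_2b)=\partial_2b-(z-\mu_\pm^*)^{-1}v_b(z),\label{X}\\
B(b,b')=\frac14\int_\R\tau\big(w\,X_-(b)\,w\,X_+(b')\big)\,dz .\notag
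\end{gather}
The bilinear form $B$ vanishes when one of its arguments is a scalar.

\begin{lem}\label{main}
For every Hermitian metric $h$ and every density $\nu$, with $a$ given by \eqref{lap},
\begin{equation}\label{mainformula}
\zeta_{h,\nu}(0)+1=-B(\rho_-,\rho_+).
\end{equation}
\end{lem}

The proof is given in \S\ref{proofmain}. In the rest of this section we deduce Theorems \ref{thmriem} and \ref{thmherm} from it. We first compute $B$ on the diagonal.

\begin{lem}\label{diag}
For self-adjoint $b\in\cA$,
\[
B(b,b)=\frac14\int_{S^1}\tau\big((a(\xi)^{-1}v_b(\xi))^2\big)d\xi\ \ge\ \frac{\pi}{4\|a\|^2}\big(\|\partial_1b\|_2^2+\|\partial_2b\|_2^2\big).
\]
\end{lem}

\begin{proof}
By \eqref{partial} and \eqref{X}, $a(z)^{-1}v_b(z)=\frac w{2i}(X_+(b)-X_-(b))$. The function $X_\pm(b)$ is holomorphic for $\pm\im z\ge0$ and is $O(z^{-1})$. So $\tau((wX_\pm(b))^2)$ has integral zero over $\R$. The two cross terms and \eqref{circle} give the equality. For $|\xi|=1$ the integrand is $\|a(\xi)^{-1/2}v_b(\xi)a(\xi)^{-1/2}\|_2^2\ge\|a\|^{-2}\|v_b(\xi)\|_2^2$, which gives the inequality.
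\end{proof}

\subsection{An entropy inequality}\hfill\medskip

Let $\tau_2=\tau\circ\Tr$ be the trace of $M_2(\cA)$. For matrices the following inequality is due to Hiai and Petz \cite{HiP}, and its case of equality to Hiai \cite{Hi}.

\begin{lem}\label{entropy}
For positive invertible $x,y\in M_2(\cA)$,
\[
\tau_2\big(x\log(x^{1/2}y^{-1}x^{1/2})\big)\ \ge\ \tau_2\big(x(\log x-\log y)\big),
\]
and equality forces $xy=yx$.
\end{lem}

\begin{proof}
We work in the Hilbert space of $\tau_2$. For $t>0$ let $E$ be left multiplication by $y$, let $E'$ be right multiplication by $tx$, and put $s=y+tx$. Apply the formula
\[
-\log Y=\int_0^\infty\big((Y+t)^{-1}-(1+t)^{-1}\big)dt
\]
to $Y=x^{-1/2}yx^{-1/2}$ and to the operator $Y:\eta\mapsto y\eta x^{-1}$, and take expectations in the vector $x^{1/2}$. The difference of the two sides of the inequality becomes $\int_0^\infty d(t)\,dt$, where
\[
d(t)=\tau_2(xs^{-1}x)-\langle(E+E')^{-1}x,x\rangle .
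\]
Write $x=x_1+x_2$ with $x_1=ys^{-1}x$ and $x_2=txs^{-1}x$. Since $x_2$ is self-adjoint, we have $\langle E'^{-1}x_2,x_2\rangle=t^{-1}\tau_2(x_2x^{-1}x_2)$. Hence
\[
\langle E^{-1}x_1,x_1\rangle+\langle E'^{-1}x_2,x_2\rangle=\tau_2\big(xs^{-1}(y+tx)s^{-1}x\big)=\tau_2(xs^{-1}x).
\]
With $\eta=(E+E')^{-1}x$, expanding the squares now gives
\[
d(t)=\|E^{-1/2}(x_1-E\eta)\|^2+\|E'^{-1/2}(x_2-E'\eta)\|^2\ge0 .
\]
If $d(t)=0$, then $s^{-1}x=E^{-1}x_1=\eta=E'^{-1}x_2=xs^{-1}$, so $x$ commutes with $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thmriem}}\hfill\medskip

1) By Lemma \ref{riem} and \eqref{cov} we have $\rho_+=\rho_-=\rho$. Lemmas \ref{main} and \ref{diag} give \eqref{defect}. They also show that equality holds exactly when $\rho$ is a scalar, that is, when $\nu$ is proportional to $\tnu(g)$.

2) If $g$ is self-compatible, its entries generate a commutative $C^*$-algebra, in which $\nu(g)=\sqrt{\det g}=\tnu(g)$. So $\zeta(0)=-1$.

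Conversely, suppose $\zeta(0)=-1$ and write $g=k\hat gk$ as in Lemma \ref{riem}. By 1), $\nu(g)=\kappa k^2$ with a scalar $\kappa>0$, that is,
\[
\Tr\log g=2\log\kappa+4\log k .
\]
Since $\hat g$ is self-compatible of determinant $1$, we have $\Tr\log\hat g=0$. The derivative in $s$ of $\tau_2(\log(k^s\hat gk^s))$ is $4\tau(\log k)$, so $\tau_2(\log g)=4\tau(\log k)$. Hence $\kappa=1$.

Now take $x=k^21_2$ and $y=\hat g^{-1}$ in Lemma \ref{entropy}. The left side is $\tau(k^2\Tr\log g)=4\tau(k^2\log k)$. The right side is $4\tau(k^2\log k)+\tau(k^2\Tr\log\hat g)$, which is the same number. So $k$ commutes with the entries of $\hat g$, and $g$ is self-compatible.

3) For $\theta\notin\Z$ the metric $g=\mathrm{diag}(3+U+U^*,3+V+V^*)$ is Riemannian and not self-compatible. So the element $\rho$ attached to $\nu=\nu(g)$ has a Fourier coefficient $\rho(n)\ne0$ with $n\ne0$. Suppose $n_2\ne0$, the other case being symmetric. Let $\gamma$ be the automorphism $U\mapsto U$, $V\mapsto UV$. Replacing $g$ by $\gamma^l(g)$ replaces $a$ and $\rho$ by $\gamma^l(a)$ and $\gamma^l(\rho)$. The norm of $a$ does not change, while $\|\partial_1\gamma^l(\rho)\|_2\ge|n_1+ln_2|\,|\rho(n)|$. By Lemma \ref{diag}, $\zeta(0)\to-\infty$ as $l\to\infty$.

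Finally, any Riemannian metric $k\hat gk$ is joined to the flat one by the Riemannian metrics $k^s\hat g^sk^s$, and \eqref{defect} is continuous along this path. So all intermediate values occur. \qed

\subsection{Proof of Theorem \ref{thmherm}}\hfill\medskip

1) If $\nu=\nu_\pm(h)$, then $\rho_\pm=1$ by \eqref{cov}, and the right side of \eqref{mainformula} vanishes.

2) If $\nu=\tnu(h)$, then $w=1$ and $\rho_-=2-\rho_+$. So $\zeta_{h,\nu}(0)+1=B(\rho_+,\rho_+)\ge0$, with equality exactly when $\rho_+=1+\beta$ for a real scalar $\beta$. This is the case if $h$ is Riemannian.

Conversely, suppose that $\rho_+=1+\beta$ and that $h$ has self-adjoint entries. By \eqref{rel}, $\mu_+=x+iy$ with $x$ self-adjoint and $y=c^{-1}$. By \eqref{rankone},
\[
a^{11}=y^{-1},\qquad a^{12}=-y^{-1}x+i\beta,\qquad a^{22}=y+xy^{-1}x .
\]
The Schur complement $a^{22}-a^{21}ya^{12}$ is $(1-\beta^2)y$. So the upper right entry of $a^{-1}=\nu^{-1/2}h\nu^{-1/2}$ is $(xy^{-1}-i\beta)/(1-\beta^2)$. It is self-adjoint, which means $[x,y^{-1}]=2i\beta$. Applying $\tau$ gives $\beta=0$, and so $xy=yx$. Then $a^{12}$ is self-adjoint, and $h$ is Riemannian. \qed

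\section{Pseudo-differential calculus}\label{calculus}

We only need the formal part of the calculus of Connes \cite{Co}; see also \cite{CT,HLP}. A \emph{symbol} of order $m$ is a formal series $f=f_m+f_{m-1}+\cdots$, where $f_j$ is a smooth $\cA$-valued function on $\R^2\setminus\{0\}$, positively homogeneous of degree $j$. Symbols form an associative algebra with involution, for
\[
f\circ g=\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha f\;\delta^\alpha(g),\qquad f^\dagger=\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha\delta^\alpha(f^*).
\]
A symbol is invertible as soon as its leading term is pointwise invertible. We identify a differential operator with its polynomial symbol, so that $\circ$ is composition and $\dagger$ is the adjoint. The sign $\circ$ will usually be omitted, and the inverse of an operator of the form $P$, $T$ or $D$ below is its inverse as a symbol. Homogeneous components are always multiplied pointwise.

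The same definitions apply to symbols on an open cone in $\R^2$. They also apply to symbols with a parameter $\lambda\ge0$ of degree two, whose components are smooth for $(\xi,\lambda)\ne0$.

Integration by parts in $\delta$ and in $\xi$ shows that $\tau(\partial_\xi^\alpha f\,\delta^\alpha g)$ and $\tau(\partial_\xi^\alpha g\,\delta^\alpha f)$ differ by a divergence in $\xi$. Hence $\tau((fg-gf)_j)$ is the divergence of a vector field which is homogeneous of degree $j+1$. This has two consequences. First, the noncommutative residue \cite{FW}
\[
\Res f=\int_{S^1}\tau(f_{-2}(\xi))\,d\xi
\]
is a trace. Second, on symbols with parameter, so is $f\mapsto\int_{\R^2}\tau(f_{-4}(\xi,1))\,d\xi$. Note also that $\Res f^\dagger=\overline{\Res f}$, and that $\Res$ vanishes on differential operators and on symbols of order less than $-2$.

Let $P$ be a second order differential operator whose principal symbol is positive and invertible for $\xi\ne0$. Let $r=r_{-2}+r_{-3}+\cdots$ be the inverse of the symbol $P+\lambda$, and put
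\[
\chi(P)=\int_{\R^2}\tau(r_{-4}(\xi,1))\,d\xi .
\]
The next statement is standard, and is used in \cite{CT} for conformally flat metrics. We include a proof which covers the general principal symbol.

\begin{prop}\label{zeta}
If $P$ is also symmetric and non-negative, then $\zeta_P$ continues meromorphically to $\re s>-\frac12$, and $\zeta_P(0)+\dim\ker P=\chi(P)$.
\end{prop}

\begin{proof}
Put $\tilde r=r_{-2}+r_{-3}+r_{-4}$. Then $(P+\lambda)\circ\tilde r=1+e$, where $e$ is a sum of components of degrees $-3$ and $-4$. Since $\delta_j(xu_n)=(\delta_j(x)+n_jx)u_n$, we have an exact identity in $\cH_0$ for $\lambda\ge1$:
\[
(P+\lambda)^{-1}u_n=\tilde r(n,\lambda)u_n-(P+\lambda)^{-1}e(n,\lambda)u_n .
\]
Differentiate in $\lambda$ and pair with $u_n$. The last term contributes $O(\lambda^{-2}(|n|^2+\lambda)^{-3/2})$. Summing over $n$, we find that $(P+\lambda)^{-2}$ is of trace class and that
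\[
\Trace(P+\lambda)^{-2}=-\sum_n\partial_\lambda\tau(\tilde r(n,\lambda))+O(\lambda^{-5/2}).
\]
By homogeneity and Poisson summation, the sum may be replaced by the integral over $\R^2$, with an error $O(\lambda^{-\infty})$. The component $r_{-3}$ is odd in $\xi$, and $\int\tau(r_{-4}(\xi,\lambda))d\xi=\chi(P)/\lambda$. Hence, for some constant $C$,
\[
\Trace(P+\lambda)^{-2}=C\lambda^{-1}+\chi(P)\lambda^{-2}+O(\lambda^{-5/2}).
\]
Let $d=\dim\ker P$. For $1<\re s<2$,
\[
\Gamma(s)\Gamma(2-s)\zeta_P(s)=\int_0^\infty\lambda^{1-s}\big(\Trace(P+\lambda)^{-2}-d\lambda^{-2}\big)\,d\lambda .
\]
The right side is $C/(s-1)+(\chi(P)-d)/s$ plus a function holomorphic for $-\frac12<\re s<2$.
\end{proof}

\begin{prop}\label{var}
1) For a smooth family $P_s$ one has $\frac d{ds}\chi(P_s)=-\frac12\Res(\dot P_sP_s^{-1})$.

2) For every invertible $u\in\cA$ one has $\chi(u^*Pu)=\chi(P)$.

3) For every differential operator $Y$ of order at most one,
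\[
\chi(P+Y)=\chi(P)-\tfrac12\Res(YP^{-1})+\tfrac14\Res(YP^{-1}YP^{-1}).
\]
\end{prop}

\begin{proof}
1) We have $\dot r=-r\dot Pr$ and $\partial_\lambda r=-rr$. By the trace property,
\[
\frac d{ds}\chi(P_s)=\int_{\R^2}\partial_\lambda f(\xi,1)\,d\xi,\qquad f=\tau\big((\dot Pr)_{-2}\big).
\]
Euler's relation $\xi\cdot\partial_\xi f+2\lambda\partial_\lambda f=-2f$ gives $\partial_\lambda f=-\frac12\mathrm{div}_\xi(f\xi)$ at $\lambda=1$. So the integral over $|\xi|\le R$ equals
\[
-\frac{R^2}2\int_{S^1}f(R\xi,1)\,d\xi=-\frac12\int_{S^1}f(\xi,R^{-2})\,d\xi .
\]
This tends to $-\frac12\Res(\dot PP^{-1})$ as $R\to\infty$.

2) For unitary $u$ this follows from the trace property, since $r$ is replaced by $u^*ru$. For $u=e^x$ with $x=x^*$, apply 1) to $P_s=e^{sx}Pe^{sx}$, for which $\Res(\dot P_sP_s^{-1})=2\Res x=0$. The general case follows by polar decomposition.

3) Apply 1) to $P+sY$. Modulo symbols of order $-3$, we have $Y(P+sY)^{-1}=YP^{-1}-sYP^{-1}YP^{-1}$.
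\end{proof}

Clearly $\chi(\delta_1^2+\delta_2^2)=0$. For $A_1,A_2,E\in\cA$, part 3) then gives
\begin{equation}\label{laplacetype}
\chi\Big(\sum(\delta_j+A_j)^2+E\Big)=-\pi\tau\Big(\sum A_j^2+E\Big)+\pi\tau\Big(\sum A_j^2\Big)=-\pi\tau(E).
\end{equation}

\section{Understanding the vanishing}\label{vanish}

The following observation accounts for every vanishing statement in this paper.

\begin{lem}\label{cauchy}
If $T$ is an oriented elliptic operator of first order and $S$ is any differential operator, then $\Res(ST^{-1})=0$.
\end{lem}

\begin{proof}
Each component of $ST^{-1}$ is a finite sum of products of elements of $\cA$, monomials in $\xi$ and factors $(\xi_1-\mu\xi_2)^{-1}$. So $f=\tau((ST^{-1})_{-2})$ is holomorphic on the set of $\xi\in\C^2$ where $\xi_1-\mu\xi_2$ is invertible, and $f(t\xi)=t^{-2}f(\xi)$ for $t\in\C^*$. Thus $f(z)=f(z,1)$ is holomorphic off $\Sp\mu$, and $f(z)=z^{-2}f(1,1/z)=O(z^{-2})$. By \eqref{circle} the residue is $2\int_\R f(z)dz$. Closing the contour in the half-plane which misses $\Sp\mu$ gives zero.
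\end{proof}

For a smooth path $T_s$ of elliptic first order operators, Proposition \ref{var} and the trace property give
\begin{equation}\label{varT}
\frac d{ds}\chi(T_s^*T_s)=\frac d{ds}\chi(T_sT_s^*)=-\re\Res(\dot T_sT_s^{-1}).
\end{equation}
Along a path $k^sT$, with $k$ a density, this is $-\re\Res(\log k)=0$. Together with Proposition \ref{var}, 2), this shows that
\begin{equation}\label{inv}
\chi\big((uTu')^*(uTu')\big)=\chi(T^*T)\qquad\text{for all invertible }u,u'\in\cA .
\end{equation}
The same holds for $\chi(TT^*)$, by passing to adjoints.

\begin{prop}\label{chiral}
If $T$ is oriented, then $\chi(T^*T)=\chi(TT^*)=0$.
\end{prop}

\begin{proof}
By \eqref{inv} we may assume that $e_1=1$. Let $\Sp\mu$ lie in the half-plane $\pm\im z>0$, and put $T_s=(1-s)T+s(\delta_1\mp i\delta_2)$. This replaces $\mu$ by $(1-s)\mu\pm si$, so each $T_s$ is elliptic and oriented. By Lemma \ref{cauchy} the derivative \eqref{varT} vanishes. At $s=1$ both operators are $\delta_1^2+\delta_2^2$.
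\end{proof}

The theorems of \cite{CT}, \cite{FK} and \cite{DS2} are special cases of this proposition.

\subsection{Proof of Theorem \ref{thmdirac}}\hfill\medskip

By Proposition \ref{zeta}, the left side of \eqref{dirac} is $\Phi(T)=\chi(T^*T)+\chi(TT^*)$. The element $u=(p^*p+q^*q)^{1/2}$ is invertible, and $upu^{-1}$ is self-adjoint because $u^2p=p^*u^2$. By \eqref{inv}, replacing $T$ by $ue_1^{-1}Tu^{-1}$ changes neither side of \eqref{dirac}. So we may assume that $e_1=1$ and $p=p^*$.

Write $T=T_0+b$, where $T_0=pTp+qTq$ and $b=b_++b_-$. The operator $T_0$ commutes with $p$ and has the same principal symbol $t(\xi)=\xi_1-\mu\xi_2$ as $T$. Since $b_\pm=\pm[p,b_\pm]$, we have $\Res(bT_0^{-1})=0$. Therefore $\Res(b(T_0+sb)^{-1})=-s\Res(bT_0^{-1}bT_0^{-1})$, and \eqref{varT} gives
\[
\Phi(T)-\Phi(T_0)=\re\Res(bT_0^{-1}bT_0^{-1})=2\re\int_{S^1}\tau\big(b_+t(\xi)^{-1}b_-t(\xi)^{-1}\big)d\xi .
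\]
By \eqref{circle} this is the right side of \eqref{dirac}. It remains to show that $\Phi(T_0)=0$.

Put $F=p-q$ and $\nabla_j=p\delta_jp+q\delta_jq$. The operators $\nabla_j$ are symmetric, commute with $p$, and have the form $\delta_j+A_j$ with $A_j\in\cA$. Consider the path
\[
T_s=(1-s)T_0+s(\nabla_1-iF\nabla_2).
\]
It consists of elliptic operators commuting with $p$, with the same spectral idempotent $p$. The operator $T'=pT_s+q(\delta_1-i\delta_2)q$ is oriented, commutes with $p$ and satisfies $T'p=T_sp$. Hence $T_s^{-1}p=pT'^{-1}$, and Lemma \ref{cauchy} gives $\Res(\dot T_sT_s^{-1}p)=0$. Using $qT_s+p(\delta_1+i\delta_2)p$ in the same way, we get $\Res(\dot T_sT_s^{-1}q)=0$. So $\Phi(T_0)=\Phi(T_1)$. The operators $T_1^*T_1$ and $T_1T_1^*$ are $\nabla_1^2+\nabla_2^2\mp iF[\nabla_1,\nabla_2]$, so $\Phi(T_1)=0$ by \eqref{laplacetype}. This proves \eqref{dirac}. If $T$ is oriented, then $b_\pm=0$.

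For the counterexample, let $p\in\cA$ be a projection other than $0$ and $1$. Such projections exist for $\theta\notin\Z$ \cite{Ri}. The frame $\mathrm{diag}(1,F)$, with $F=2p-1$, gives
\[
T=\delta_1-i\big(F\delta_2+\tfrac12\delta_2(F)\big)=\delta_1-iF\nabla_2 .
\]
Here $\mu=iF$, $b_+=ip\,\partial_1p$ and $b_-=-iq\,\partial_1p$. Since $\partial_1p=p(\partial_1p)q+q(\partial_1p)p$, we have $\tau(b_+b_-)=\frac12\|\partial_1p\|_2^2$. Thus
\[
\zeta_{\cD^2}(0)+\dim\ker\cD=4\,\tau(b_+b_-)\int_\R\frac{dz}{1+z^2}=2\pi\,\|\partial_1p\|_2^2 .
\]
This is not zero. Otherwise $p$ would lie in $C^*(V)\simeq C(S^1)$, whose only projections are $0$ and $1$. \qed

\section{Proof of the main Lemma}\label{proofmain}

By Propositions \ref{zeta} and \ref{var}, we have $\zeta_{h,\nu}(0)+1=\chi(L_a)$. Throughout this section we write
\[
\mu=\mu_+,\qquad D=\delta_1-\mu\delta_2,\qquad W=\frac w{2i},\qquad N=\partial_1w-\mu\,\partial_2w .
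\]

\subsection{Reduction to one residue}\hfill\medskip

For self-adjoint $b\in\cA$ the operator
\[
Y_b=L_{b\sigma}=-i\delta_1\,b\,\delta_2+i\delta_2\,b\,\delta_1=(\partial_2b)\,\delta_1-(\partial_1b)\,\delta_2
\]
is of first order, with symbol $v_b$. By \eqref{rankone},
\[
L_a=D^*cD-Y_{\rho_+}.
\]
Proposition \ref{chiral}, applied to $c^{1/2}D$, gives $\chi(D^*cD)=0$. Let $G=D^{-1}c^{-1}(D^*)^{-1}$, whose leading term is $a(\xi)^{-1}$. By Proposition \ref{var}, 3) and Lemma \ref{diag},
\begin{equation}\label{reduce}
\chi(L_a)=\tfrac12\Res(Y_{\rho_+}G)+B(\rho_+,\rho_+).
\end{equation}
We shall prove that
\begin{equation}\label{key}
\Res(Y_bG)=-4B(w^{-1},b).
\end{equation}
Since $2w^{-1}=\rho_++\rho_-$, substituting this in \eqref{reduce} gives $\chi(L_a)=-B(\rho_-,\rho_+)$, which is Lemma \ref{main}.

We have $(Y_bG)_{-2}=v_bG_{-3}+(\partial_2b)\delta_1(G_{-2})-(\partial_1b)\delta_2(G_{-2})$. The traces of the last two terms cancel after integration by parts. As in the proof of Lemma \ref{cauchy}, the function $\tau(v_b(z)G_{-3}(z))$ is holomorphic off $\Sp\mu\cup\Sp\mu^*$ and is $O(z^{-2})$. Let $\Gamma$ be a positively oriented contour around $\Sp\mu$ in the upper half-plane. Then
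\begin{equation}\label{contour}
\Res(Y_bG)=2\oint_\Gamma\tau\big(v_b(z)G_{-3}(z)\big)dz .
\end{equation}

\subsection{Splitting the parametrix}\hfill\medskip

We now use symbols on the cone $\xi_2>0$, where $\delta_2$ is invertible. The trace property is not used in this step. Let $Z$ be the symbol $\xi_1/\xi_2$. Then $D=(Z-\mu)\delta_2$ and $D^*=\delta_2(Z-\mu^*)$. By \eqref{rel},
\[
c^{-1}=\mu W-W\mu^*=W(Z-\mu^*)-(Z-\mu)W+[Z,W].
\]
Multiplying by $D^{-1}$ on the left and by $(D^*)^{-1}$ on the right, we get
\[
G=D^{-1}W\delta_2^{-1}-\delta_2^{-1}W(D^*)^{-1}+D^{-1}[Z,W](D^*)^{-1}.
\]
The commutator $[Z,W]$ has order $-1$. Its leading term at $\xi=(z,1)$ is $\delta_1(W)-z\delta_2(W)=\frac12v_w(z)$. Hence
\begin{equation}\label{split}
G_{-3}(z)=G^+(z)+G^-(z)+\tfrac12(z-\mu)^{-1}v_w(z)(z-\mu^*)^{-1},
\end{equation}
where $G^+=(D^{-1}W)_{-2}$ is holomorphic off $\Sp\mu$, and $G^-=-(\delta_2^{-1}W(D^*)^{-1})_{-3}$ is holomorphic off $\Sp\mu^*$.

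\subsection{The three contour integrals}\hfill\medskip

The term $G^-$ is holomorphic inside $\Gamma$, so it contributes nothing to \eqref{contour}.

The contribution of $G^+$ is read off at infinity. The symbol $f=D^{-1}W$ solves $D\circ f=W$, so that
\[
f_{-1}=(\xi_1-\mu\xi_2)^{-1}W,\qquad(\xi_1-\mu\xi_2)f_{-2}=-\delta_1(f_{-1})+\mu\,\delta_2(f_{-1}).
\]
At $\xi=(1,0)$ this gives $f_{-2}=-\delta_1(W)+\mu\delta_2(W)=\frac12N$. By homogeneity, $G^+(z)=\frac12Nz^{-2}+O(z^{-3})$. Since $v_b(z)=z\,\partial_2b-\partial_1b$, we obtain
\begin{equation}\label{first}
\oint_\Gamma\tau(v_bG^+)\,dz=i\pi\,\tau\big((\partial_2b)N\big).
\end{equation}

For the last term of \eqref{split} we use
\[
(z-\mu^*)^{-1}v_b=\partial_2b-X_+(b),\qquad(z-\mu)^{-1}v_w=\partial_2w-(z-\mu)^{-1}N .
\]
The function $X_+(b)$ is holomorphic inside $\Gamma$. By cyclicity of $\tau$, this term contributes
\begin{multline}\label{second}
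\frac12\oint_\Gamma\tau\Big(\big(\partial_2b-X_+(b)\big)\big(\partial_2w-(z-\mu)^{-1}N\big)\Big)dz\\
=-i\pi\,\tau\big((\partial_2b)N\big)+\frac12\int_\R\tau\big(X_+(b)(z-\mu)^{-1}N\big)dz .
\end{multline}
Adding \eqref{first} and \eqref{second}, we find
\[
\Res(Y_bG)=\int_\R\tau\big(X_+(b)(z-\mu)^{-1}N\big)dz .
\]
Finally, $\partial_jw=-w\,\partial_j(w^{-1})\,w$ and $\mu w=w\mu_-^*$, so that
\[
(z-\mu)^{-1}N=-w\,X_-(w^{-1})\,w .
\]
This gives \eqref{key}, and Lemma \ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Co} A. Connes, \emph{$C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle}, C. R. Acad. Sci. Paris S\'er. A \textbf{290} (1980), 599--604.

\bibitem{CM} A. Connes, H. Moscovici, \emph{Modular curvature for noncommutative two-tori}, J. Amer. Math. Soc. \textbf{27} (2014), 639--684.

\bibitem{CT} A. Connes, P. Tretkoff, \emph{The Gauss-Bonnet theorem for the noncommutative two torus}, in: Noncommutative Geometry, Arithmetic, and Related Topics, Johns Hopkins Univ. Press, 2011, 141--158; arXiv:0910.0188.

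\bibitem{DS1} L. D\k{a}browski, A. Sitarz, \emph{Curved noncommutative torus and Gauss-Bonnet}, J. Math. Phys. \textbf{54} (2013), 013518; arXiv:1204.0420.

\bibitem{DS2} L. D\k{a}browski, A. Sitarz, \emph{An asymmetric noncommutative torus}, SIGMA \textbf{11} (2015), 075; arXiv:1406.4645.

\bibitem{FK} F. Fathizadeh, M. Khalkhali, \emph{The Gauss-Bonnet theorem for noncommutative two tori with a general conformal structure}, J. Noncommut. Geom. \textbf{6} (2012), 457--480.

\bibitem{FW} F. Fathizadeh, M. W. Wong, \emph{Noncommutative residues for pseudo-differential operators on the noncommutative two-torus}, J. Pseudo-Differ. Oper. Appl. \textbf{2} (2011), 289--302.

\bibitem{GK} A. Ghorbanpour, M. Khalkhali, \emph{Spectral geometry of functional metrics on noncommutative tori}, arXiv:1811.04004.

\bibitem{HLP} H. Ha, G. Lee, R. Ponge, \emph{Pseudodifferential calculus on noncommutative tori, I and II}, Internat. J. Math. \textbf{30} (2019).

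\bibitem{HP} H. Ha, R. Ponge, \emph{Laplace-Beltrami operators on noncommutative tori}, J. Geom. Phys. \textbf{150} (2020); arXiv:1905.09048.

\bibitem{Hi} F. Hiai, \emph{Equality cases in matrix norm inequalities of Golden-Thompson type}, Linear Multilinear Algebra \textbf{36} (1994), 239--249.

\bibitem{HiP} F. Hiai, D. Petz, \emph{The proper formula for relative entropy and its asymptotics in quantum probability}, Comm. Math. Phys. \textbf{143} (1991), 99--114.

\bibitem{LP} G. Lee, R. Ponge, \emph{Functional calculus on noncommutative tori, II. Complex powers, logarithms, and sectorial projections}, arXiv:2607.17516.

\bibitem{LM} M. Lesch, H. Moscovici, \emph{Modular curvature and Morita equivalence}, Geom. Funct. Anal. \textbf{26} (2016), 818--873.

\bibitem{Po} R. Ponge, \emph{Connes' trace theorem for curved noncommutative tori. Application to scalar curvature}, J. Math. Phys. \textbf{61} (2020); arXiv:1912.07113.

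\bibitem{Ri} M. Rieffel, \emph{$C^*$-algebras associated with irrational rotations}, Pacific J. Math. \textbf{93} (1981), 415--429.

\bibitem{Ro} J. Rosenberg, \emph{Levi-Civita's theorem for noncommutative tori}, SIGMA \textbf{9} (2013), 071.

\bibitem{Rb} M. Rosenblum, \emph{Vectorial Toeplitz operators and the Fej\'er-Riesz theorem}, J. Math. Anal. Appl. \textbf{23} (1968), 139--147.

\bibitem{Sc} S. Scott, \emph{The residue determinant}, Comm. Partial Differential Equations \textbf{30} (2005), 483--507.

\bibitem{Wi} J. C. Willems, \emph{Least squares stationary optimal control and the algebraic Riccati equation}, IEEE Trans. Automat. Control \textbf{16} (1971), 621--634.

\end{thebibliography}

\end{document}
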